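\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nat}[1]{\mathbb{N}_{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\rk}{\mathsf{r}}
\newcommand{\sm}{\mathsf{s}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title{The MDS Property Is Not Enough for Private Information Retrieval With Colluding Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study private information retrieval (PIR) from a distributed storage system that encodes $f$ files with an $[n,k]$ linear code, when any $T$ nodes may collude. Without collusion, all maximum distance separable (MDS) codes and many other codes have the same PIR capacity. With collusion, generalized Reed-Solomon (GRS) codes achieve the PIR rate $1-(k+T-1)/n$, and it has been open how much of this rate survives for other codes. We show that little of it does. First, for almost all long codes of rate $R$, the best rate of a linear protocol tends to $\gamma=(1-R)^T$ as $f$ grows, and for $R\le 1/T$ it is $\gamma/(1-(1-\gamma)^f)+o(1)$ for every $f$. Thus, the protocol of Zhang and Ge is asymptotically optimal for typical codes. This holds over every finite field for protocols with at most $n^{0.49}$ subqueries per node, and for any prescribed number of stripes if the characteristic is large enough. Second, we give an explicit MDS code of any rate $R\ge 1/2$ whose asymptotic PIR capacity is $O((\log^2 n/T)^{1/3})$. This converse holds for all protocols, linear or not, and all file sizes. Consequently, two MDS codes with the same length, dimension, and field can have capacities tending to $1/2$ and to $0$.
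\end{abstract}

\section{Introduction}

A private information retrieval (PIR) protocol lets a user download one of $f$ files from $n$ storage nodes while hiding which file it wants~\cite{Chor}. Its efficiency is measured by the PIR rate, the file size divided by the amount of downloaded data, and the supremum of the PIR rates is the capacity. For replicated data, Sun and Jafar determined the capacity both without collusion~\cite{SJ1} and with $T$ colluding nodes~\cite{SJ2}.

Distributed storage systems (DSSs) usually employ an erasure code, which is chosen for reasons other than privacy. One therefore wants to know what PIR rate a \emph{given} code permits. Without collusion, the choice of code matters little. Banawan and Ulukus~\cite{BU} showed that all $[n,k]$ maximum distance separable (MDS) codes have the same capacity, which tends to $1-k/n$ as $f\to\infty$. Kumar, Lin, Rosnes, and Graell i Amat~\cite{KLRG} achieved this rate with many non-MDS codes, including all cyclic and Reed-Muller (RM) codes, and proved in~\cite{LKRG} that it is optimal for them.

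With collusion, two very different rates are known. For generalized Reed-Solomon (GRS) codes, Freij-Hollanti \emph{et al.}~\cite{FGHK} achieved $1-(k+T-1)/n$, using the fact that Hadamard products of GRS codes have small dimension. For an arbitrary MDS code, Zhang and Ge~\cite{ZG} achieved
\begin{equation}\label{eq:ZG}
\bigl(1+\rho+\cdots+\rho^{f-1}\bigr)^{-1},\qquad \rho=1-\binom{n-T}{k}\Big/\binom{n}{k}.
\end{equation}
For long codes of rate $R$ and many files, the first rate is about $1-R$, and the second is about $(1-R)^T$. The protocol of~\cite{FGHK} was extended to arbitrary linear codes in~\cite{KLRG} and to transitive codes in~\cite{Trans}. The authors of~\cite{KLRG} noted that the Hadamard product of two arbitrary codes is likely to be the whole space, and that they knew of no codes besides GRS codes that attain the rate of~\cite{FGHK}. For two independent random codes, the dimension of the product was studied in~\cite{Din}. These observations do not bound the capacity, since the queries may be tailored to the storage code and need not come from a scalar code.

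A formula conjectured in~\cite{FGHK} for finitely many files was disproved by Sun and Jafar~\cite{SJ3}, who also gave converse bounds and settled some special cases. The formula is a valid upper bound for linear protocols of full support-rank~\cite{Holz,SZ}. Recently, Sun, Tao, Xu, and Zhang~\cite{STXZ} improved the rates for $f=T=2$, with one protocol for GRS codes and a less efficient one for general MDS codes. To our knowledge, no published converse excludes that every long MDS code performs essentially as well as a GRS code.

In this paper, we show that the gap between the two rates is real, and that the lower rate is the typical one. The main contributions are as follows.
\begin{itemize}
\item We determine the best rate of linear protocols for almost all long linear codes, in the two settings described in Section~\ref{sec:generic}. It tends to $(1-R)^T$ as $f\to\infty$, and for $R\le 1/T$ it equals~\eqref{eq:ZG} up to $o(1)$ for every $f$ (Theorem~\ref{thm:generic}). The achievability is essentially that of~\cite{ZG}; the converse is new. For $f=T=2$ we cover all code rates (Remark~\ref{rem:two}).
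\item We prove that the systematic code whose parity symbols are discrete Fourier coefficients has asymptotic capacity $O((\log^2 n/T)^{1/3})$, with no restriction on the protocol (Theorem~\ref{thm:fourier}). This code is MDS for suitable parameters. Hence, the capacity of MDS-coded PIR with colluding nodes is not determined by $n$, $k$, $T$, and the field, even up to a constant factor (Corollary~\ref{cor:sep}).
\item We give a protocol of rate $1/(2T^3)$ for this code (Proposition~\ref{prop:lower}). Thus, as $T$ grows, the rate can stay nearly constant (GRS codes), decay polynomially (the Fourier code), or decay exponentially (typical codes, with linear protocols).
\end{itemize}

The paper is organized as follows. Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:model} the system model. Section~\ref{sec:generic} treats almost all codes, and Section~\ref{sec:fourier} the explicit code. Section~\ref{sec:concl} lists what remains open.

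\subsection{Notation and Conventions}

We write $\Nat{a}=\{1,\ldots,a\}$, and $\Z_k$ for the integers modulo $k$. Entropy and mutual information are denoted by $\HH$ and $\II$ and are measured in $q$-ary units. The columns of a $k\times n$ generator matrix $\bm G$ are $\bm g_1,\ldots,\bm g_n$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_{\mathsf F}$. We always assume $1\le T\le n-k$.

\section{Definitions and Preliminaries}\label{sec:prelim}

\subsection{Families of Subspaces}

Let $\bm V=(V_1,\ldots,V_n)$ be a family of subspaces of $\F^N$, where $\F$ contains the entries of $\bm G$. Put $V_{\mathcal S}=\sum_{l\in\mathcal S}V_l$ for $\mathcal S\subseteq\Nat n$, and define
\[
L(\bm V)=\sum_{l=1}^nV_l\otimes\bm g_l\subseteq\F^N\otimes\F^k,\qquad \rk(\bm V)=\dim L(\bm V),\qquad \sm(\bm V)=\E\dim V_\T,
\]
where $\T$ is a uniformly random $T$-subset of $\Nat n$. If each $V_l$ is spanned by the $l$-th column of a generator matrix of a second code, then $\rk(\bm V)$ is the dimension of the Hadamard product of the two codes. For a subspace $Z\subseteq\F^N$, let $\bm V/Z$ be the family of the spaces $(V_l+Z)/Z$. Projecting $L(\bm V)$ modulo $Z\otimes\F^k$ gives
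\begin{equation}\label{eq:quot}
\rk(\bm V)=\dim\bigl(L(\bm V)\cap(Z\otimes\F^k)\bigr)+\rk(\bm V/Z)\le k\dim Z+\sum_{l=1}^n\dim\frac{V_l+Z}{Z}.
\end{equation}
The right-hand side is a bound of the kind that defines the noncommutative rank~\cite{FR}.

\begin{lemma}\label{lem:sample}
For every $\bm G$ and $\bm V$, we have $k\,\sm(\bm V)\ge(1-\gamma_n)\,\rk(\bm V)$, where $\gamma_n=(1-k/n)^T$.
\end{lemma}
\begin{IEEEproof}
Let $u_j$ be the mean of $\dim V_{\mathcal S}$ over all $j$-subsets $\mathcal S$. Averaging~\eqref{eq:quot} with $Z=V_{\mathcal S}$ gives $\rk(\bm V)\le ku_j+(n-j)(u_{j+1}-u_j)$. For $y_j=\rk(\bm V)-ku_j$, this reads $y_{j+1}\le(1-\frac{k}{n-j})y_j$. For $j<T$ the factor lies in $(0,1-k/n]$. Since $y_0=\rk(\bm V)\ge0$, we get $y_T\le\gamma_n\rk(\bm V)$.
\end{IEEEproof}

\subsection{Fourier Codes}

\begin{definition}
Let $\omega\in\GF(q)$ have multiplicative order $k\ge2$, and let $k<n\le2k$. An $[n,k]$ \emph{Fourier code} has systematic symbols $y_t$, $t\in\Z_k$, and parity symbols $\hat y_\xi=\sum_{t}\omega^{t\xi}y_t$, where $\xi$ ranges over $n-k$ elements of $\Z_k$.
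\end{definition}

Chebotar\"ev's theorem states that for prime $k$ all minors of the complex matrix $(e^{2\pi\mathrm i t\xi/k})$ are nonzero~\cite{TaoU}. These minors are algebraic integers, so they stay nonzero in all but finitely many characteristics. Hence, for prime $k$, Fourier codes are MDS over $\GF(p)$ for all sufficiently large primes $p\equiv1\pmod k$.

\section{System Model}\label{sec:model}

The DSS stores independent files $\bm X^{(1)},\ldots,\bm X^{(f)}$, each uniform on the $\beta\times k$ matrices over $\GF(q)$. The rows of a file are its \emph{stripes}. Stacking the files gives a $\beta f\times k$ matrix $\bm X$, and node $l$ stores $\bm X\bm g_l\in\GF(q)^{\beta f}$.

\subsection{Privacy Model}

The user draws a uniform index $\theta\in\Nat f$ and queries $Q_1,\ldots,Q_n$, jointly independent of $\bm X$. Node $l$ returns a response $A_l$, which is a function of $Q_l$ and $\bm X\bm g_l$.

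\begin{definition}
A PIR protocol must satisfy the following conditions.
\begin{enumerate}
\item Privacy: $(Q_l)_{l\in\mathcal S}$ is independent of $\theta$ whenever $|\mathcal S|\le T$.
\item Recovery: $\bm X^{(\theta)}$ is determined by $\theta$, the queries, and the responses.
\end{enumerate}
Its PIR rate is $\beta k/D$, where the download $D$ is the expected total length of the responses, so that $D\ge\sum_l\HH(A_l|Q_l)$. The capacity $\mathsf C_f(\mathcal C)$ of a code $\mathcal C$ is the supremum of the PIR rates over all $\beta$ and all protocols, and $\mathsf C_\infty(\mathcal C)=\limsup_{f\to\infty}\mathsf C_f(\mathcal C)$.
\end{definition}

A protocol is \emph{linear} if $Q_l$ is a $d_l\times\beta f$ matrix over $\GF(q)$ and $A_l=Q_l\bm X\bm g_l$. The rows of $Q_l$ are the \emph{subqueries}, and $D=\sum_ld_l$. The model of~\cite{KLRG} is the case $d_1=\cdots=d_n=d$.

\section{Optimal Linear Protocols for Almost All Codes}\label{sec:generic}

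Fix $R\in(0,1)$ and $T$, let $k=\lfloor Rn\rfloor$, and put
\[
\gamma=(1-R)^T,\qquad \mathsf c_f=\frac{\gamma}{1-(1-\gamma)^f}.
\]
Note that $\mathsf c_f$ is the limit of~\eqref{eq:ZG} as $n\to\infty$. We consider two settings.
\begin{enumerate}
\item[(a)] The field is arbitrary. The admissible protocols are the linear ones with $d_1=\cdots=d_n\le n^{0.49}$.
\item[(b)] A number $\beta_0\ge n$ is prescribed, and the characteristic of the field is sufficiently large in terms of $R$, $T$, $n$, $\beta_0$, and the accuracy $\eps$ below. The admissible protocols are all linear ones with $\beta\le\beta_0$.
\end{enumerate}
Let $\mathsf R_f(\bm G)$ be the supremum of the rates of the admissible protocols. A protocol may depend on $\bm G$ in any way.

\begin{theorem}\label{thm:generic}
For every $\eps>0$ there is an $n_0=n_0(R,T,\eps)$ such that, for $n\ge n_0$ and in either setting, all but a fraction $\eps$ of the $k\times n$ matrices $\bm G$ over $\GF(q)$ satisfy
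\begin{equation}\label{eq:main1}
\gamma-\eps\le\mathsf R_f(\bm G)\le\gamma+\frac Tf+\eps\qquad\text{for all }f.
\end{equation}
If $R\le1/T$, they also satisfy
\begin{equation}\label{eq:main2}
|\mathsf R_f(\bm G)-\mathsf c_f|\le\eps\qquad\text{for all }f.
\end{equation}
In setting (b), these matrices can be taken to generate MDS codes.
\end{theorem}

In setting (b), $n_0$ does not depend on $\beta_0$. The number of stripes may thus be arbitrarily large compared with $n$. As an illustration, for $R=1/2$ and $T=4$, a long GRS code permits a rate close to $1/2$, whereas a typical MDS code permits $1/16$.

\subsection{Achievable PIR Rate}\label{sec:ach}

Following Zhang and Ge~\cite{ZG}, we let sets of nodes simulate replicated servers. They use all $k$-subsets. We sample a few slightly larger sets, which keeps $\beta$ small and handles non-MDS codes. We need two known linear protocols for $\nu$ replicated servers of which $t<\nu$ collude. Both download equally from all servers. The first has rate $1-t/\nu$ for every $f$, uses $\nu-t$ stripes, and needs a field of size at least $\nu$~\cite{FGHK}. The second has rate $(\sum_{j<f}(t/\nu)^j)^{-1}$, uses $\nu^f$ stripes, and works over fields of size at least $\nu^f$~\cite{SJ2}.

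Fix a small $\delta>0$, and let $\nu=\lceil\ln^2n\rceil$ and $\gamma'=(1-R-\delta)^T-\delta$. Form sets $\mathcal I_1,\ldots,\mathcal I_\nu$ by putting each node in each set independently with probability $R+\delta$. By Hoeffding's inequality and the union bound, for large $n$ there is an outcome in which
\begin{itemize}
\item every set has at least $k+\delta n/2$ nodes,
\item every node lies in at most $(R+2\delta)\nu$ sets, and
\item any $T$ nodes meet at most $t=\lfloor(1-\gamma')\nu\rfloor$ sets.
\end{itemize}
Fix such an outcome. Every $\mathcal I_i$ contains an information set if $\bm G$ is MDS. The same is true for a uniformly random $\bm G$, except with probability at most $\nu q^{-\delta n/2}$.

The user runs one of the two replicated protocols and sends the query of server $i$ to all nodes in $\mathcal I_i$. By linearity, the responses reveal the value of that query on each column of $\bm X$, so the user can decode the file column by column. Any $T$ nodes see at most $t$ queries, which gives privacy. To obtain a large enough field, we regard $O(f\log\nu)$ stripes, or $O(\log\nu)$ for the first protocol, as one stripe over an extension field. This commutes with the encoding. After padding with zero subqueries, all $d_l$ are equal, and the rate is at least $k/((R+2\delta)n)$ times the replicated rate.

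For the first protocol, and for the second with $f$ bounded, $\beta$ and $d$ are polylogarithmic in $n$. Hence, the protocols are admissible in both settings. For small $\delta$, the first gives the lower bound in~\eqref{eq:main1}. Since $\mathsf c_f\to\gamma$, it also gives the lower bound in~\eqref{eq:main2} for all $f$ above some $f_0(R,T,\eps)$. The second covers $f\le f_0$.

\subsection{Spreading Matrices}

The converse rests on showing that, for a typical $\bm G$, the bound~\eqref{eq:quot} is almost attained for all families at once, including those built from $\bm G$. We use this in the following form.

\begin{definition}
The matrix $\bm G$ is \emph{$\Delta$-spreading} for $\bm V$ if there are subspaces $U_l\subseteq V_l$ such that $\bm U=(U_1,\ldots,U_n)$ satisfies
\begin{equation}\label{eq:spread}
\rk(\bm V)\ge k\,\sm(\bm U)+\sum_{l=1}^n\dim(V_l/U_l)-\Delta.
\end{equation}
\end{definition}

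\begin{lemma}\label{lem:small}
Let $\eps>0$ and let $n$ be large. For every $q$, all but a fraction $\eps$ of the matrices $\bm G$ are $\eps nd$-spreading for every $d\le n^{0.49}$ and every family over $\GF(q)$ with $\dim V_l\le d$ for all $l$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:small}.
\end{IEEEproof}

\begin{lemma}\label{lem:large}
Let $\eps>0$ and let $n$ be large. For every $D_0$, if the characteristic of $\GF(q)$ is sufficiently large, then all but a fraction $\eps$ of the matrices $\bm G$ are MDS and are $(\eps\sum_l\dim V_l)$-spreading for every family over the algebraic closure of $\GF(q)$ with $\sum_l\dim V_l\le D_0$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:large}.
\end{IEEEproof}

\subsection{Converse}

We prove the upper bounds of Theorem~\ref{thm:generic}. In setting (b), take $D_0=\beta_0k/\eps$ and extend scalars to the algebraic closure. A protocol with $D>D_0$ has rate below $\eps$, so we may assume $D\le D_0$. Let $V_l$ be the row space of $Q_l$. In both settings, we may assume that $\bm G$ is $\eps D$-spreading for every linear image of $\bm V$.

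Let $E_m$ be the space spanned by the $\beta$ coordinates of file $m$. The responses give the user exactly the linear forms in $L(\bm V)$, so recovery means that $E_\theta\otimes\F^k\subseteq L(\bm V)$.

\emph{Proof of~\eqref{eq:main1}.} By~\eqref{eq:quot}, $\beta k=\rk(\bm V)-\rk(\bm V/E_\theta)$. Apply~\eqref{eq:spread} to $\bm V/E_\theta$, and let $U_l\subseteq V_l$ be the preimages of the resulting subspaces. Passing from $U_\T$ to its image modulo $E_\theta$ lowers the dimension by at most $\dim(V_\T\cap E_\theta)$. Let $\lambda$ be the mean of this number over $\T$. With Lemma~\ref{lem:sample}, we obtain
\[
\rk(\bm V/E_\theta)\ge(1-\gamma_n)\rk(\bm U)-k\lambda+\sum_l\dim(V_l/U_l)-\eps D.
\]
On the other hand, $\rk(\bm V)\le\rk(\bm U)+\sum_l\dim(V_l/U_l)$, and $\rk(\bm U)\le D$. Subtracting gives
\[
\beta k\le(\gamma_n+\eps)D+k\lambda.
\]
By privacy, $V_\T$ is independent of $\theta$. The spaces $E_m$ are independent, so
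\[
\E\lambda=\frac1f\,\E\sum_{m=1}^f\dim(V_\T\cap E_m)\le\frac1f\,\E\dim V_\T\le\frac{TD}{nf}.
\]
Thus, $\beta k/D\le\gamma_n+\eps+T/f$. Since $\gamma_n\to\gamma$ and $\eps$ is arbitrary, \eqref{eq:main1} follows.

\emph{Proof of~\eqref{eq:main2}.} Here $kT\le n$. For any subspaces $U_l\subseteq V_l$, we have $\sm(\bm V)\le\sm(\bm U)+\frac Tn\sum_l\dim(V_l/U_l)$. Hence, \eqref{eq:spread} gives $\rk(\bm V)\ge k\,\sm(\bm V)-\eps D$, and likewise for every quotient of $\bm V$. We now run the induction of~\cite{SJ1,SJ2}. Let $\bm V^m=\bm V/(E_1+\cdots+E_m)$ and $x_m=\E[\rk(\bm V^m)\mid\theta=m+1]$. Then $x_0\le D$ and $x_{f-1}=\beta k$. For $m\le f-2$,
\begin{align}
x_m&=\beta k+\E[\rk(\bm V^{m+1})\mid\theta=m+1]\nonumber\\
&\ge\beta k-\eps D+k\,\E[\sm(\bm V^{m+1})\mid\theta=m+1]\nonumber\\
&=\beta k-\eps D+k\,\E[\sm(\bm V^{m+1})\mid\theta=m+2]\nonumber\\
&\ge\beta k-\eps D+(1-\gamma_n)x_{m+1},\label{eq:rec}
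\end{align}
where the last two steps use privacy and Lemma~\ref{lem:sample}. It follows that $\beta k/D\le\eps+(\sum_{j<f}(1-\gamma_n)^j)^{-1}$. The last term tends to $\mathsf c_f$ uniformly in $f$. This completes the proof of Theorem~\ref{thm:generic}.\hfill$\blacksquare$

\begin{remark}\label{rem:two}
The condition $R\le1/T$ in~\eqref{eq:main2} cannot be dropped. For $f=T=2$ and $R>1/2$, the protocol of~\cite{STXZ} works for all MDS codes over large fields, uses $\binom nk$ stripes, and has rate $1/(2-R+R^2)+o(1)$, which exceeds $\mathsf c_2$. This rate is optimal in setting (b) with $\beta_0\ge\binom nk$. Indeed, let $\bar d$ and $\bar e$ be the means of $\dim V_l$ and $\dim(V_l/U_l)$ over $l$. Then $\sm(\bm U)\ge\bar d-\bar e$ and $\sm(\bm U)\ge\sm(\bm V)-2\bar e$. Inserting these into~\eqref{eq:spread} with weights $2k-n$ and $n-k$ gives
\[
\rk(\bm V)\ge\Phi(\bm V)-\eps D,\qquad\Phi(\bm V)=k\bar d+(n-k)(\sm(\bm V)-\bar d).
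\]
By~\eqref{eq:quot}, every family satisfies $\rk(\bm V)\le n\bar d$ and $\rk(\bm V)\le k\bar d+n(\sm(\bm V)-\bar d)$. Hence, $\Phi(\bm V)\ge(1-\frac kn+\frac{k^2}{n^2})\rk(\bm V)$. Since $\E\,\Phi(\bm V^1)$ does not depend on the requested file, we can use $\Phi$ in place of $k\,\sm$ in~\eqref{eq:rec}.
\end{remark}

\section{An Explicit MDS Code With Vanishing PIR Capacity}\label{sec:fourier}

Theorem~\ref{thm:generic} restricts the protocols. For Fourier codes we can remove all restrictions.

\begin{theorem}\label{thm:fourier}
Let $\mathcal C$ be an $[n,k]$ Fourier code over any field in which it is defined. There is a $\kappa$, depending only on $k$ and $T$, such that for all $f$,
\[
\mathsf C_f(\mathcal C)\le18\left(\frac{\lceil\log_2k\rceil^2}{T}\right)^{1/3}+\frac\kappa f.
\]
\end{theorem}

Together with the GRS protocol of~\cite{FGHK}, this gives the following separation.

\begin{corollary}\label{cor:sep}
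Let $k\to\infty$ through the primes, let $n=2k$, and let $T=o(k)$ with $T/\log^2k\to\infty$. Over suitable prime fields there are $[n,k]$ MDS codes $\mathcal C$ and $\mathcal C'$, defined over the same field, with $\mathsf C_\infty(\mathcal C)\to0$ and $\mathsf C_\infty(\mathcal C')\ge1/2-o(1)$.
\end{corollary}

The idea of the proof is that a cyclic shift of the systematic symbols only rescales the parity symbols. For a linear protocol, the parity responses therefore carry the same information after a shift. If $w$ shifted versions of the systematic responses are independent, then each can share only a fraction $1/w$ of that information. The two halves of the DSS then have almost no common interference that the user could cancel. Two difficulties remain. The queries of different nodes may be dependent, which we handle by revealing side information that is useless to the user. A nonlinear response may change under rescaling, which we handle by averaging over the number of rescaled copies.

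\subsection{Sketches}

Fix a protocol. If $n<2k$, add the missing parity nodes, which receive empty queries and return constants. Let $Y_t$ and $\hat Y_\xi$ be the contents of the systematic and parity nodes. Each of $(Y_t)_t$ and $(\hat Y_\xi)_\xi$ consists of $k$ independent uniform vectors, and each determines the other. Let $\psi_t$ and $\hat\psi_\xi$ be the maps that the nodes apply to their contents, as specified by the queries. Put
\[
A=(\psi_t(Y_t))_{t\in\Z_k},\qquad B=(\hat\psi_\xi(\hat Y_\xi))_{\xi\in\Z_k},\qquad W=\bm X^{(\theta)}.
\]
\emph{In this section, all entropies are conditioned on $\theta$, the queries, and all auxiliary random choices.} These are independent of the files. In particular, $\II(W;A,B)=\beta k$.

Let $Y$ denote a uniform vector in $\GF(q)^{\beta f}$, and $Y^m$ its block belonging to file $m$. Let $\Lambda$ be the group generated by $\omega$, and define
\[
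F_b(y)=\bigl(\psi_b(\lambda y),\hat\psi_b(\lambda y)\bigr)_{\lambda\in\Lambda},\qquad F(y)=(F_b(y))_{b\in\Z_k}.
\]
Then $\HH(F(Y))\le kD$, and $\HH(F_b(Y))\le D$ for a uniformly random $b$. Let $b_1,b_2,\ldots$ be independent uniform elements of $\Z_k$.

\begin{definition}
A \emph{sketch of order $j$} is a random map $\sigma$ on $\GF(q)^{\beta f}$ such that
\begin{enumerate}
\item $\sigma$ is determined by $b_1,\ldots,b_j$, the queries of the at most $2j$ nodes with these indices, and coins that are independent of $\theta$, the queries, the files, and all $b_i$;
\item $\sigma(y)$ determines $\sigma(\lambda y)$ for every $\lambda\in\Lambda$.
\end{enumerate}
Its \emph{size} is $|\sigma|=\HH(\sigma(Y))$. We write $S=(\sigma(Y_t))_t$, $\hat S=(\sigma(\hat Y_\xi))_\xi$, and $K=(S,\hat S,W)$.
\end{definition}

Privacy is used only in the next lemma.

\begin{lemma}\label{lem:priv}
If $\sigma$ has order $j$ with $2j<T$, then $\II(W;A,B)\le\II(A;B|K)+(4k^2|\sigma|+D)/f$.
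\end{lemma}
\begin{IEEEproof}
Put $O=(S,\hat S)$, so that $\HH(O)\le2k|\sigma|$. By the chain rule,
\[
\II(W;A,B)\le\II(W;O,A)+\II(W,A;B|O)\le\II(W;O,A)+\II(W;O,B)+\II(A;B|K).
\]
Let $Y_{\ne t}$ denote the contents of the systematic nodes other than $t$. These are independent of $Y_t$ and determine all entries of $A$ except $A_t$. Hence,
\[
\II(W;O,A)=\sum_t\II(Y_t^\theta;O,A\mid Y^\theta_{0},\ldots,Y^\theta_{t-1})\le\sum_t\II(Y_t^\theta;O,A_t\mid Y_{\ne t}).
\]
The map from the files to $(O,A_t)$ depends on the queries of at most $2j+1\le T$ nodes, so it is independent of $\theta$. Since $Y_t^1,\ldots,Y_t^f$ are independent, the $t$-th term equals
\[
\frac1f\sum_{m=1}^f\II(Y_t^m;O,A_t\mid Y_{\ne t})\le\frac{\HH(O)+\HH(A_t)}{f}.
\]
The same argument applies to $B$. Adding the $2k$ bounds proves the lemma.
\end{IEEEproof}

Given $S$ and $W$, the systematic nodes are still independent. Conditioning on $\hat S$ as well could destroy this. We prevent it by an entropy increment argument, as in the information-theoretic proof of the regularity lemma~\cite{TaoR}.

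\begin{lemma}\label{lem:sat}
Every sketch $\sigma_*$ is determined by a sketch $\sigma$ of the same order, with $|\sigma|\le(1+k^2)^{k^2}|\sigma_*|$, such that
\begin{equation}\label{eq:sat}
\II\bigl((F(Y_t))_t;\hat S\mid S,W\bigr)\le D,\qquad\II\bigl((F(\hat Y_\xi))_\xi;S\mid\hat S,W\bigr)\le D.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Start with $\sigma=\sigma_*$. Suppose there is a sketch $\sigma'$ of the same order, possibly sharing coins with $\sigma$, such that $|\sigma'|\le k^2|\sigma|$ and $\II(F(Y);\sigma'(Y)\mid\sigma(Y),Y^\theta)>D/k$. Then replace $\sigma$ by $(\sigma,\sigma')$ and repeat. Each step lowers $\HH(F(Y)|\sigma(Y),Y^\theta)\le kD$ by more than $D/k$, so the process stops within $k^2$ steps.

For the final $\sigma$, fix $t$ and regard $Y_{\ne t}$ as coins. Let $\sigma'(y)$ list the values that $\hat S$ takes when $Y_t=\lambda y$, for all $\lambda\in\Lambda$. This is a sketch of the same order. It has $k^2$ entries, each of entropy at most $|\sigma|$. Therefore,
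\[
\II\bigl(F(Y_t);\hat S\mid\sigma(Y_t),Y_t^\theta,Y_{\ne t}\bigr)\le D/k.
\]
As $Y_{\ne t}$ is independent of $Y_t$, the left-hand side equals $\II(F(Y_t);\hat S,Y_{\ne t}\mid\sigma(Y_t),Y_t^\theta)$. This bounds the $t$-th term in the chain rule expansion of the first quantity in~\eqref{eq:sat}. The second inequality follows by symmetry.
\end{IEEEproof}

A sketch that satisfies~\eqref{eq:sat} will be called \emph{saturated}.

\subsection{An Uncertainty Inequality}

Fix an integer $w\ge1$. For a sketch $\sigma$ of order $j$, let $\sigma^+=(\sigma,F_{b_{j+1}},\ldots,F_{b_{j+w}})$. It has order $j+w$ and size at most $|\sigma|+wD$. All multipliers $\lambda_i$, $\lambda_{t,i}$, and $\hat\lambda_{\xi,i}$ below are independent and uniform in $\Lambda$. For $a\ge0$, put
\[
A_{[a]}=(\psi_t(\lambda_{t,i}Y_t))_{t\in\Z_k,\,i\le a},\qquad B_{[a]}=(\hat\psi_\xi(\hat\lambda_{\xi,i}\hat Y_\xi))_{\xi\in\Z_k,\,i\le a},
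\]
where $i$ starts at $1$, and
\[
h^{\mathsf{sys}}_\sigma(a)=\sum_{t\in\Z_k}\HH\bigl(\psi_t(\lambda_0Y)\mid\psi_t(\lambda_1Y),\ldots,\psi_t(\lambda_aY),\sigma(Y),Y^\theta\bigr).
\]
Define $h^{\mathsf{par}}_\sigma$ in the same way from the $\hat\psi_\xi$, and let $h_\sigma=h^{\mathsf{sys}}_\sigma+h^{\mathsf{par}}_\sigma\in[0,D]$. Both summands can only decrease when $a$ grows or $\sigma$ is refined.

\begin{lemma}\label{lem:unc}
If $\sigma$ is saturated, then for all $a,a'\ge0$ and $x\ge1$,
\[
\II(A;B_{[a']}\mid A_{[a]},K)\le h_\sigma(a)-h_{\sigma^+}(a+x-1)+\frac{(a'+1)D}{wx}.
\]
The same holds with $A$ and $B$ exchanged.
\end{lemma}
\begin{IEEEproof}
For $s\in\Z_k$ and $\mu\in\Lambda$, substitute $\mu Y_{t-s}$ for $Y_t$. This preserves the distribution of the files, and it turns $\hat Y_\xi$ into $\mu\omega^{s\xi}\hat Y_\xi$. It changes $K$ into an equivalent random variable, and the multipliers in $A_{[a]}$ and $B_{[a']}$ remain independent and uniform. Hence, with $A^{s,\mu}=(\psi_{t+s}(\mu Y_t))_t$ and $A^s_{[a]}=(\psi_{t+s}(\lambda_{t,i}Y_t))_{t,\,i\le a}$,
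\[
\eta\triangleq\HH(A\mid A_{[a]},B_{[a']},K)=\HH(A^{s,\mu}\mid A^s_{[a]},B_{[a']},K).
\]
Choose $s_1,\ldots,s_w\in\Z_k$ and $\mu_1,\ldots,\mu_x\in\Lambda$ independently and uniformly. Let $P$ collect the $wx$ variables $A^{s_i,\mu_e}$, and let $P'$ collect the $w$ variables $A^{s_i}_{[a]}$. Both are functions of $(F(Y_t))_t$. By subadditivity, the bound $\HH(B_{[a']})\le a'D$, and~\eqref{eq:sat},
\[
wx\eta\ge\HH(P\mid P',B_{[a']},K)\ge\HH(P\mid P',S,W)-(a'+1)D.
\]
The last entropy splits into a sum over $t$, since the $Y_t$ are independent. The $t$-th summand is the conditional entropy of the $wx$ entries $\psi_{t+s_i}(\mu_eY_t)$. It is at least the sum of the entropies of the single entries, each conditioned in addition on all the others. For the entry $(i,e)$, this conditioning is determined by
\begin{itemize}
\item $\sigma(Y_t)$ and $Y_t^\theta$,
\item the values of $\psi_{t+s_i}$ at $a+x-1$ independent random multiples of $Y_t$, and
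\item the values $F_{t+s_{i'}}(Y_t)$ for $i'\ne i$.
\end{itemize}
For fixed $t$, the indices $t+s_1,\ldots,t+s_w$ are independent, uniform, and independent of $\sigma$. Thus, each of the $kwx$ entries contributes at least $h^{\mathsf{sys}}_{\sigma^+}(a+x-1)/k$, and
\[
\eta\ge h^{\mathsf{sys}}_{\sigma^+}(a+x-1)-\frac{(a'+1)D}{wx}.
\]
Rescaling $Y$ by $\lambda_0$ in the definition of $h^{\mathsf{sys}}_\sigma$ shows that $\HH(A\mid A_{[a]},K)\le h^{\mathsf{sys}}_\sigma(a)$. Subtracting, and adding the nonnegative quantity $h^{\mathsf{par}}_\sigma(a)-h^{\mathsf{par}}_{\sigma^+}(a+x-1)$, proves the first claim. For the second, substitute $\mu\hat Y_{\xi-s}$ for $\hat Y_\xi$, which turns $Y_t$ into $\mu\omega^{-st}Y_t$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:fourier}}

Let $\ell=\lceil\log_2k\rceil$ and $z=(T/(2\ell^2))^{1/3}$. If $z<14$, the claimed bound exceeds $1$, so assume $z\ge14$. Put $m=\lfloor z\rfloor$ and $w=\ell m^2$.

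Let $\sigma_0$ be constant, and let $\sigma_{j+1}$ be the saturated refinement of $\sigma_j^+$ given by Lemma~\ref{lem:sat}. For $j<\ell m$, the sketch $\sigma_j$ has order $jw<T/2$, and its size is at most $D$ times a function of $k$ and $T$. By Lemma~\ref{lem:priv}, it suffices to find one such $j$ with $\II(A;B|K)\le13D/m$, because $13/m\le14/z\le18(\ell^2/T)^{1/3}$.

Fix $j<\ell m$ and $u\in\{m,\ldots,2m-1\}$, and take $\sigma=\sigma_j$. Put $J(a)=\II(A;B\mid A_{[a]},B_{[a]},K)$. For $a\le a'$, two applications of the chain rule give
\begin{align}
J(a)&\le\II(A;B_{[a']}\mid A_{[a]},K)+\II(A;B\mid A_{[a]},B_{[a']},K)\nonumber\\
&\le\II(A;B_{[a']}\mid A_{[a]},K)+\II(B;A_{[a']}\mid B_{[a']},K)+J(a').\label{eq:step}
\end{align}
Let $a_0=0$ and $a_i=u2^i$ for $1\le i\le\ell$, and define
\[
e_i=h_{\sigma_j}(a_i)-h_{\sigma_{j+1}}(a_i+2^i-1)\ge0,\qquad0\le i\le\ell.
\]
Use~\eqref{eq:step} with $(a,a')=(a_i,a_{i+1})$. Bound its first two terms by Lemma~\ref{lem:unc}, with $x=2^i$ and $x=2^{i+1}$, respectively. Since $a_{i+1}+1\le4m2^i$, we get
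\[
J(a_i)\le e_i+e_{i+1}+6mD/w+J(a_{i+1}).
\]
The entry $A_t$ is part of $A_{[a]}$ as soon as one of $\lambda_{t,1},\ldots,\lambda_{t,a}$ equals $1$. As $a_\ell\ge mk$, this gives $J(a_\ell)\le\HH(A|A_{[a_\ell]})\le(1-1/k)^{mk}D\le D/m$. Altogether,
\begin{equation}\label{eq:total}
\II(A;B|K)=J(0)\le\frac{7D}{m}+2\sum_{i=0}^\ell e_i.
\end{equation}
It remains to choose $u$ and $j$. Write
\[
e_i=\bigl[h_{\sigma_j}(a_i)-h_{\sigma_j}(a_i+2^i-1)\bigr]+\bigl[h_{\sigma_j}(a_i+2^i-1)-h_{\sigma_{j+1}}(a_i+2^i-1)\bigr].
\]
The first bracket is zero for $i=0$, and it is at most $h_{\sigma_j}(u2^i)-h_{\sigma_j}((u+1)2^i)$ otherwise. For fixed $j$, its sum over all $i$ and $u$ telescopes to at most $D$. For fixed $i$ and $u$, the sum of the second bracket over $j$ telescopes to at most $D$. Hence, the mean of $\sum_ie_i$ over $u$ and $j$ is at most $D/m+(\ell+1)D/(\ell m)\le3D/m$. For some choice, \eqref{eq:total} is therefore at most $13D/m$.\hfill$\blacksquare$

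\begin{remark}
The proof bounds $\II(W;A,B)$, so by Fano's inequality it also covers protocols with vanishing error probability. For linear protocols the logarithm can be removed. In that case $B_{[1]}$ is equivalent to $B$, and Lemma~\ref{lem:unc} gives $\II(A;B|K)\le h_{\sigma_j}(0)-h_{\sigma_{j+1}}(0)+2D/w$. Taking $w=\lfloor\sqrt{T/2}\rfloor$ for $T\ge2$ and averaging over $j<w$ bounds the asymptotic rate by $3/w$, for all $k$ and all $\beta$.
\end{remark}

The decay in Theorem~\ref{thm:fourier} cannot be made faster than polynomial in $T$.

\begin{proposition}\label{prop:lower}
If $\mathcal C$ is a $[2k,k]$ Fourier code that is MDS, and $T^3\le k$, then $\mathsf C_f(\mathcal C)\ge1/(2T^3)$ for all $f$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:lower}.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

Under collusion, the algebraic structure of the storage code governs the PIR rate. For almost all long codes, linear protocols in the two settings considered cannot improve on the asymptotic rate $(1-R)^T$. For Fourier codes, no protocol of any kind avoids a polynomial loss in $T$.

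Three questions remain open. We have not determined the capacity of a random code over a fixed field when the number of stripes is unbounded, and Theorem~\ref{thm:generic} does not cover nonlinear protocols. For finite $f$ and $R>1/T$, we have matching bounds only when $f=T=2$. Finally, the exact exponent of $T$ for Fourier codes is unknown.

\appendices

\section{Proof of Lemma~\ref{lem:small}}\label{app:small}

Choose $\delta>0$ such that $\delta(T+z+2)\le\eps$, where $z=\lceil\log_2(1/\delta)\rceil$. Fix $d\le n^{0.49}$ and put $N_0=Td+z$. Let $\bm G$ be uniformly random.

First, fix a family $\bm V$ in $\GF(q)^N$ with $N\le N_0$ and $\dim V_l\le d$. Let $L_l=\sum_{j\le l}V_j\otimes\bm g_j$. Call a nonzero vector $\bm v$ \emph{filled at time $l$} if $L_l\cap(\bm v\otimes\GF(q)^k)$ has dimension at least $(1-\delta)k$. Call step $l$ \emph{bad} if no vector is filled at time $l-1$, but $\bm v\otimes\bm g_l\in L_{l-1}$ for some nonzero $\bm v\in V_l$. Given $\bm g_1,\ldots,\bm g_{l-1}$, step $l$ is bad with probability at most $q^{d-\delta k}$. Hence, at least $\delta n$ steps are bad with probability at most $2^nq^{-(\delta k-d)\delta n}$. There are at most $N_0q^{ndN_0}$ families, and $dN_0=o(n)$. By the union bound, with probability $1-o(1)$ uniformly in $q$, there are fewer than $\delta n$ bad steps for every $d$ and every such family. Fix such a $\bm G$.

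If no vector is filled at time $n$, then none is filled earlier. Every step that is not bad then adds $\dim V_l$ dimensions, so $\rk(\bm V)\ge\sum_l\dim V_l-\delta nd$. If some $\bm v$ is filled, then \eqref{eq:quot} gives $\rk(\bm V)\ge(1-\delta)k+\rk(\bm V/\langle\bm v\rangle)$. By induction on $N$, there is a subspace $Z$ with
\begin{equation}\label{eq:smallamb}
\rk(\bm V)\ge k\dim Z+\sum_l\dim\frac{V_l+Z}{Z}-\delta kN_0-\delta nd.
\end{equation}

Now let $N$ be arbitrary. For a uniformly random linear map $\phi\colon\GF(q)^N\to\GF(q)^{N_0}$, the expected number of nonzero vectors in $V_\T\cap\ker\phi$ is at most $q^{Td-N_0}\le\delta$. Fix a $\phi$ for which the mean of $\dim(V_\T\cap\ker\phi)$ over $\T$ is at most $\delta$. Apply~\eqref{eq:smallamb} to the family $\phi\bm V$, and put $U_l=V_l\cap\phi^{-1}(Z)$. Then
\[
\rk(\bm V)\ge\rk(\phi\bm V),\qquad\sm(\bm U)\le\dim Z+\delta,\qquad V_l/U_l\cong(\phi V_l+Z)/Z.
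\]
Thus, \eqref{eq:spread} holds with $\Delta=\delta(kN_0+nd+k)\le\eps nd$.

\section{Proof of Lemma~\ref{lem:large}}\label{app:large}

The union bound of Appendix~\ref{app:small} fails when the families have more parameters than $\bm G$. We instead show that, for large $n$, there is a nonempty Euclidean open set of \emph{complex} matrices $\bm G$ with the following property:
\begin{quote}
$(*)$ For every $N$ and every family $\bm V$ in $\mathbb C^N$, with $D=\sum_l\dim V_l$, some subspace $Z$ satisfies $\rk(\bm V)\ge k\dim Z+\sum_l\dim((V_l+Z)/Z)-\eps D$.
\end{quote}
Taking $U_l=V_l\cap Z$ then gives~\eqref{eq:spread}. The use of scaling and spectral estimates to bound a rank goes back to~\cite{BDWY}, and the counting of closed walks in graphs of large girth to~\cite{McKay}. The link between noncommutative rank and spectral mass at zero is studied in~\cite{MSY}.

\subsection{The Matrix}

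Let $a=\ln^2n$. There are $k\times n$ binary matrices $\bm M$ such that, as $n\to\infty$,
\begin{enumerate}
\item all column sums are $(1+o(1))a$, and all row sums are $(1+o(1))an/k$;
\item $\|\bm M-\frac ak\bm 1_{k\times n}\|=o(a)$;
\item the girth of the bipartite graph of $\bm M$ tends to infinity.
\end{enumerate}
To see this, take independent entries equal to $1$ with probability $a/k$. The first two properties hold with high probability, with errors $O(\sqrt{a\ln n})$, by the Chernoff and matrix Bernstein inequalities~\cite{Tropp}. For fixed $g$, the expected number of subgraphs with $v\le2g$ vertices and $v+1$ edges is $O(a^{2g+1}/n)$. So with high probability the cycles of length at most $g$ are vertex-disjoint. Deleting one edge from each removes a matching, which preserves the first two properties. Finally, let $g$ grow slowly with $n$.

Our open set consists of all $\bm G$ whose entries differ from those of $\bm M/\sqrt a$ by less than $2^{-n}$.

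\subsection{Balanced Families}

Suppose that $D>0$ and that the orthogonal projections $\bm P_l$ onto the $V_l$ satisfy $\sum_l\bm P_l=(D/N)\bm I$. Put $c=D/(kN)\le n/k$. We claim that, for large $n$,
\begin{equation}\label{eq:bal}
\rk(\bm V)\ge\min(D,kN)-\eps D.
\end{equation}
All error terms below are uniform in $N$ and $\bm V$.

Let $\bm\Gamma$ be the $D\times D$ Gram matrix of the vectors $\bm e\otimes\bm g_l$, where $\bm e$ runs through an orthonormal basis of $V_l$. Its rank is $\rk(\bm V)$. For fixed $p\ge1$, with cyclic indices,
\[
\tr\bm\Gamma^p=\sum_{l_1,\ldots,l_p}\tr(\bm P_{l_1}\cdots\bm P_{l_p})\prod_{i=1}^p\bm g_{l_i}^*\bm g_{l_{i+1}}.
\]
Each trace on the right is at most $\dim V_{l_1}$ in absolute value. Replacing $\bm G$ by $\bm M/\sqrt a$ therefore changes the sum by $O(n^p2^{-n}D)$, and we make this replacement. Put $\bm P_v=\bm I$ for each row vertex $v$ of the graph. Then $a^p\tr\bm\Gamma^p$ is a sum over the closed walks of length $2p$ that start at a column vertex. Each walk contributes the trace of the product of the $\bm P_v$ along it.

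When the girth exceeds $2p$, the edges of each such walk form a tree. The walks with $p$ distinct edges are exactly the contours of injective homomorphisms from rooted plane trees with $p$ edges. From each starting vertex there are only $O(a^{p-1})$ other walks, and only $O(a^{p-1})$ noninjective homomorphisms. Hence,
\[
\tr\bm\Gamma^p=\sum_\tau\sum_{l=1}^n\tr\bm X_\tau(l)+O(D/a).
\]
Here $\tau$ runs over the rooted plane trees with $p$ edges. For a tree $\tau$ with $|\tau|$ edges, $\bm X_\tau(v)$ is $a^{-|\tau|}$ times the sum of the contour products over all homomorphisms that send the root to $v$. If the subtrees at the children of the root are $\tau_1,\ldots,\tau_j$, then
\[
\bm X_\tau(v)=\bm P_v\bar{\bm X}_{\tau_1}(v)\bm P_v\cdots\bar{\bm X}_{\tau_j}(v)\bm P_v,\qquad\bar{\bm X}_{\tau_i}(v)=\frac1a\sum_{u\sim v}\bm X_{\tau_i}(u).
\]
All these matrices have operator norm $O(1)$.

Call a matrix-valued function $\bm N(v)$ on one side of the graph \emph{negligible} if $\sum_v\|\bm N(v)\|_{\mathsf F}^2=o(D)$. Negligibility is preserved under multiplication by matrices of bounded norm. It is also preserved by the averaging $\frac1a\sum_{u\sim v}$, since $\|\bm M\|=O(a)$. We show by induction on $\tau$ that, on either side,
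\begin{equation}\label{eq:tree}
\bm X_\tau(v)-c^{e(\tau)}\bm P_v\ \text{ is negligible},
\end{equation}
where $e(\tau)$ is the number of nonroot vertices sent to column vertices. For a single vertex this is trivial. For row vertices $v$, property 2) and $\sum_l\|\bm P_l\|_{\mathsf F}^2=D$ show that $\frac1a\sum_{l\sim v}\bm P_l$ differs negligibly from $\frac1k\sum_l\bm P_l=c\bm I$. So $\bar{\bm X}_{\tau_i}(v)-c^{e(\tau_i)+1}\bm I$ is negligible. For column vertices $l$, property 1) shows that $\bar{\bm X}_{\tau_i}(l)\bm P_l-c^{e(\tau_i)}\bm P_l$ is negligible. In both cases, multiplying the factors gives~\eqref{eq:tree}.

Since $\bm X_\tau(l)=\bm P_l\bm X_\tau(l)$, the Cauchy-Schwarz inequality and~\eqref{eq:tree} give
\[
\frac1D\tr\bm\Gamma^p=\sum_\tau c^{e(\tau)}+o(1)=\sum_{j=0}^{p-1}\frac{c^j}{j+1}\binom pj\binom{p-1}{j}+o(1).
\]
The last sum is the $p$-th moment of the Marchenko-Pastur law with ratio $c$, and the second equality is the usual count behind that law~\cite[Ch.~3]{BS}. This law has compact support and mass $\max(0,1-1/c)$ at zero. For $c=0$ it is the point mass at $1$.

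If~\eqref{eq:bal} failed for infinitely many $n$, we could choose counterexamples for which $c$ converges. The eigenvalue distributions of $\bm\Gamma$ would then converge weakly to the corresponding Marchenko-Pastur law. As $\{0\}$ is closed, the fraction of zero eigenvalues would be at most $\max(0,1-1/c)+o(1)$. This is a contradiction, and~\eqref{eq:bal} is proved.

\subsection{Arbitrary Families}

The \emph{density} of a nonzero subspace $Z$ is $\sum_l\dim(V_l\cap Z)/\dim Z$. A family is \emph{stable} if every nonzero proper subspace has smaller density than the whole space. We use the following theorem, which goes back to Klyachko and Totaro~\cite[Sec.~3.2]{Hu}: for a stable family in $\mathbb C^N$, there is a Hermitian inner product in which $\sum_l\bm P_l=(D/N)\bm I$. Since $\rk$ does not depend on the inner product, \eqref{eq:bal} holds for all stable families. It is trivial if $D=0$.

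For an arbitrary family, let $Z_1$ be a subspace of maximum density, and of minimum dimension among those. Repeat this in $\bm V/Z_1$, and so on. We obtain a chain $0=Z_0\subset Z_1\subset\cdots\subset\mathbb C^N$. The family $\bm V_j$ induced on $Z_j/Z_{j-1}$ is stable. Let $N_j$ be its ambient dimension and $D_j$ the sum of its dimensions. By maximality, the densities $D_j/N_j$ are nonincreasing. By~\eqref{eq:quot} and~\eqref{eq:bal},
\[
\rk(\bm V)\ge\sum_j\rk(\bm V_j)\ge\sum_j\min(D_j,kN_j)-\eps D.
\]
Let $Z$ be the last $Z_j$ with $D_j\ge kN_j$, or $Z=0$ if there is none. Then the sum of the minima equals $k\dim Z+\sum_l\dim((V_l+Z)/Z)$. This proves $(*)$.

\subsection{Transfer to Finite Fields}

We may take $\eps$ rational. Fix $n$ and $D_0$, and restrict $(*)$ to families with $D\le D_0$. Replacing the ambient space by $\sum_lV_l$, we may assume $N\le D_0$. The restricted property is a first-order condition on the entries of $\bm G$ in the language of rings. We use two standard facts on algebraically closed fields~\cite{Marker}: every such condition is equivalent to a Boolean combination of polynomial equations with integer coefficients, and a sentence that is true over $\mathbb C$ is true in all sufficiently large characteristics.

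Let $\Pi$ be the product of the nonzero polynomials in this Boolean combination and of all $k\times k$ minors of $\bm G$. On $\{\Pi\ne0\}$ the truth value of the condition is constant. This set meets our open set, so the value is true. Therefore, in all sufficiently large characteristics, $\Pi$ is a nonzero polynomial, and $\Pi(\bm G)\ne0$ implies both the restricted property and the MDS property. By the Schwartz-Zippel lemma, $\Pi$ vanishes on at most a fraction $\deg\Pi/q$ of the matrices over $\GF(q)$. This completes the proof.

\section{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

Let $\beta=1$ and $d=T^3$. The user draws independent uniform vectors $\bm r_{ab}\in\GF(q)^f$ for $0\le a,b<d$. Systematic node $t$ and parity node $\xi$ receive the subqueries
\[
\bm q_{t,b}=\sum_a\omega^{at}\bm r_{ab}\quad(0\le b<d),\qquad\hat{\bm q}_{\xi,a}=\sum_b\omega^{b(\xi-a)}\bm r_{ab}\quad(0\le a<d),
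\]
except that the $\theta$-th unit vector is added to every $\hat{\bm q}_{\xi,0}$. For each $\eta\in\Z_k$,
\[
\sum_a\langle\hat{\bm q}_{\eta+a,a},\hat Y_{\eta+a}\rangle-\sum_{t,b}\omega^{(t+b)\eta}\langle\bm q_{t,b},Y_t\rangle=\hat Y_\eta^\theta,
\]
because both sums contain the interference $\sum_{a,b}\omega^{b\eta}\langle\bm r_{ab},\hat Y_{\eta+a}\rangle$. The user thus recovers the file at rate $k/(2kd)$.

For privacy, let $\mathcal S_1$ and $\mathcal S_2$ index $T_1$ systematic and $T_2$ parity nodes, with $T_1+T_2\le T$. It suffices to show that their subqueries are linearly independent forms in the $\bm r_{ab}$, since they are then jointly uniform. A linear dependence yields a $d\times d$ matrix with entries
\[
M_{ab}=\sum_{t\in\mathcal S_1}x_{t,b}\,\omega^{at}=\sum_{\xi\in\mathcal S_2}y_{\xi,a}\,\omega^{b(\xi-a)}.
\]
If this matrix is zero, then all coefficients vanish, by the Vandermonde determinant. Suppose it is nonzero, so that $T_1,T_2\ge1$. By the first expression, its rank is at most $T_1$. By the MDS property, a nonzero column has fewer than $T_1$ zeros, so more than $d-T_1\ge T_1T_2^2$ rows are nonzero.

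By the second expression, row $a$ is a combination of the vectors $(\omega^{b\zeta})_b$ with $\zeta\in\mathcal S_2-a$. Each set $\mathcal S_2-a$ meets at most $T_2^2$ such sets, including itself. We can therefore greedily choose $T_1+1$ nonzero rows whose sets are pairwise disjoint. They involve at most $(T_1+1)T_2\le d$ values of $\zeta$, and the corresponding Vandermonde vectors are independent. The chosen rows are then independent, which contradicts the rank bound.

\end{document}
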